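\documentclass[a4paper,onecolumn,pre]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\M}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\lle}{\preccurlyeq}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title{Universal finite-size correction for the bipartite traveling-salesman\\ and 2-factor problems in two dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In two dimensions the average optimal cost of the random Euclidean bipartite traveling-salesman problem is, at leading order, twice that of the assignment problem. We determine the difference between the two. When the cost is the squared distance, it converges at a polynomial rate to a strictly positive constant $\gamma$, the same on the square and on the torus. On the torus this one constant governs every cost exponent $p\ge2$:
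$$
\frac{\overline{E_{\rm TSP}}}{2\,\overline{E_{\rm assignment}}}=1+\frac{\pi\gamma\,p}{2\log N}+o\Big(\frac1{\log N}\Big)
$$
for $2N$ points. The 2-factor problem obeys the same law with its own positive constant. The results are proved by separating the microscopic energy of a solution from its large-scale flux.
\end{abstract}
\maketitle

\section{Introduction}

The traveling-salesman problem (TSP) asks for the cheapest closed route through a set of points. It is hard in the worst case, but for random points its typical cost can be studied as the ground-state energy of a disordered system~\cite{BHH,MP}. In the bipartite Euclidean version there are $N$ red and $N$ blue points in a domain of $\mathbb R^d$, the route alternates between the colors, and a step from $x$ to $y$ costs
\be
c(y-x)=|y-x|^p .
\ee
A tour is a particular 2-factor, and a 2-factor is a union of two assignments. The three optimal costs therefore satisfy
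\be
E^*_{\cH}\ge E^*_{\M_2}\ge 2E^*_{\M_1}. \label{ine}
\ee
In $d=1$, for $p>1$, these bounds are asymptotically saturated~\cite{CDGM}. For high dimensions see~\cite{BB,GT}, and for concentration of the cost see~\cite{DMT}. Three results describe the present situation in $d=2$:
\begin{itemize}
\item[i)] Capelli, Caracciolo, Di Gioacchino and Malatesta~\cite{CCDM} argued that (\ref{ine}) is again saturated at leading order. For $p=2$ the known cost of the assignment~\cite{CLPS,AST} then gives $\overline{E^*_\cH}\sim\pi^{-1}\log N$, which was proved for general domains by Ambrosio, Goldman and Trevisan~\cite{AGT}. The construction behind this result bounds $\overline{E^*_\cH}-2\overline{E^*_{\M_1}}$ by $O(\sqrt{\log N})$ and gives no positive lower bound.
\item[ii)] For the assignment with $p=2$, Xu~\cite{Xu} proved that, on the unit square or torus $\Omega$,
\be
\overline{E^*_{\M_1}}=\frac{\log N}{2\pi}+\beta+2h_\Omega+O(N^{-1/180}\log N), \label{xu}
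\ee
where $\beta$ is universal and $h_\Omega$ is an explicit spectral constant.
\item[iii)] For the assignment on the torus with any $p\ge1$, Armegioiu, Goldman, Grotto and Trevisan~\cite{AGGT} proved that, for a constant $\kappa_p\in(0,\infty)$,
\be
\overline{E^*_{\M_1}}\sim\kappa_p\,N^{1-\frac p2}\Big(\frac{\log N}{2\pi}\Big)^{\frac p2}. \label{aggt}
\ee
\end{itemize}
None of these results distinguishes a tour from two assignments. Here we find the first term that does. For $p=2$ it is a positive constant, so the cost of the tour is now expanded up to a vanishing error. For $p>2$ it is a relative correction of order $1/\log N$, whose coefficient is fixed by the same constant.

In Section~\ref{model} we define the model and state the results. Section~\ref{scaling} contains the proofs. In Section~\ref{numerics} we relate the constants to published numerical data, and in Section~\ref{fine} we list what remains open.

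\section{The model}\label{model}

Let $\Omega$ be the unit square or the unit flat torus. Let $R$ and $B$ be independent sets of $N$ independent uniform points of $\Omega$, the red and the blue points. In the complete bipartite graph on $(R,B)$, let $\M_1$ be the set of perfect matchings, $\M_2$ the set of 2-factors and $\cH$ the set of Hamiltonian cycles. We write $E^*_\M$ for the minimal total cost in the class $\M$, and
\be
\Delta_\M=E^*_\M-2E^*_{\M_1}.
\ee
Averages are denoted by an overline or by $\E$.

\begin{theorem}\label{t1}
Let $p=2$. There are constants $0<\gamma_{\M_2}\le\gamma_\cH<\infty$ and $\theta>0$ such that, on both the square and the torus,
\be
\overline{\Delta_\M}=\gamma_\M+O(N^{-\theta}),\qquad \M=\M_2,\cH .
\ee
By (\ref{xu}), it follows that $\overline{E^*_\M}=\pi^{-1}\log N+2\beta+4h_\Omega+\gamma_\M+O(N^{-\theta})$.
\end{theorem}

\begin{theorem}\label{t2}
On the torus, for every $p\ge2$ and $\M=\M_2,\cH$, with the same constants,
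\be
\frac{\overline{E^*_\M}}{2\,\overline{E^*_{\M_1}}}=1+\frac{\pi\gamma_\M\,p}{2\log N}+o\Big(\frac1{\log N}\Big).
\ee
\end{theorem}

In the proofs we dilate $\Omega$ to side $L=\sqrt N$, so that the density is one, and put $T=\log N$. Point sets are identified with counting measures, and the constants in $\lesssim$ depend only on $p$. The Ajtai--Koml\'os--Tusn\'ady (AKT) bound~\cite{AKT} reads $\overline{E^*_{\M_1}}\lesssim NT^{p/2}$. It also holds for the transport from $R$ to the uniform measure.

A \emph{graph} is a multiset of edges $e=(x_e,y_e)$ with a red and a blue end, and $z_e=y_e-x_e$. On the torus each edge carries a choice of the representative $z_e\in\mathbb R^2$ and costs $c(z_e)$. This does not change the optimal costs. A \emph{cover} is a graph in which every point has degree two, double edges being allowed. A cover is a union of two matchings, so the doubled optimal assignment is a cheapest cover. We call \emph{forbidden} no cycle for $\M_1$, the double edges for $\M_2$, and all cycles for $\cH$. The number of forbidden cycles of a graph $G$ with degrees at most two is $K_\M(G)$.

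Order the red points $x_1,\dots,x_N$ by sweeping strips of width about one back and forth. The gaps $s_i=|x_{i+1}-x_i|$ have exponential tails, so $\E\sum_is_i^r\lesssim_rN$ for all $r$. The following is a variant of cycle patching~\cite{Karp}.

\begin{lemma}\label{merge}
Let $\M=\M_2$ or $\cH$. A cover $F$ can be turned into an element of $\M$ by exchanges $(x_i,y),(x_{i+1},y')\to(x_i,y'),(x_{i+1},y)$ that use each index and each edge at most once. If $z,z'$ are the old edge vectors, an exchange costs at most
\be
C(|z|+|z'|+s_i)^{p-2}\,s_i\,(s_i+|z-z'|). \label{swap}
\ee
For any $X\subset R$, the number of exchanges with $x_i,x_{i+1}\in X$ is at most the number of forbidden cycles of $F$ that meet $X$.
\end{lemma}
\begin{proof}
Reserve one edge of $x_i$ for step $i-1$ and the other for step $i$. At step $i$, perform the exchange if $x_i$ and $x_{i+1}$ lie on different cycles, at least one of them forbidden. This merges the two cycles. For $\cH$ a single cycle is left at the end, and the exchanges form a forest on the original cycles. For $\M_2$ no double edge survives, and each exchange destroys one through $x_i$ or $x_{i+1}$. The counting statement follows in both cases. Taylor's formula gives (\ref{swap}).
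\end{proof}
In particular $\overline{E^*_\M}\lesssim NT^{p/2}$ for all three problems.

\section{Scaling argument}\label{scaling}

We first describe the picture that the proof makes precise. Optimal edges have length of order $\sqrt T$, and nearby edges are close to a common vector $\xi$. Expand $c$ around $\xi$. The constant and linear terms do not depend on how nearby points are joined. The quadratic term is $w(\xi)|\mathsf A(z-\xi)|^2$, with $\mathsf A$ symmetric, $\det\mathsf A=1$ and
\be
w(\xi)=\tfrac12\sqrt{\det D^2c(\xi)}=\tfrac p2\sqrt{p-1}\,|\xi|^{p-2}. \label{w}
\ee
Poisson points are invariant under $\mathsf A$ and under translation of one color. Each region should therefore pay $w(\xi)$ times the price that it pays for $p=2$. The same determinant appears in~\cite{AGGT} and, for distinct distributions, in~\cite{Xu}.

The difficulty is that all scales contribute equally to the energy. A change of boundary conditions alters the cost of a region by as much as the effect we want to measure. We show first that it alters all three problems by the same amount.

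\subsection{Exchanging patches}

In this subsection $R,B$ are independent Poisson processes of unit intensity in $Q=[0,n]^2$, with $n$ large. Put
\[
k=n/\lceil\sqrt n\rceil,\qquad m=k\lceil n^{9/20}\rceil\simeq n^{19/20},\qquad \eps=n^{-1/40},
\]
so that $mn\simeq\eps^2n^2$. We cut $Q$ into \emph{$k$-squares} of side $k$, and let $Q_i$ be the set of points of $Q$ at distance more than $im$ from $\partial Q$. We fix a sufficiently small absolute constant $\alpha>0$. The notations $X\lle Y$ and $X=O^*(Y)$ mean $|X|\le Cn^{C\alpha}Y$, with $C$ absolute.

For a graph $G$ let $\|G\|^2=\sum_e|z_e|^2$. Let $\|G\|_\partial^2$ be the same sum over the edges with an end outside $Q_9$. A graph on $(R,B)$ is an \emph{$\M$-patch} if
\begin{itemize}
\item[(P1)] its degrees are at most two, $\sum_{v\in Q_1}(2-\deg v)\le n^{1/5}$, and $K_\M(G)\le n^{2-\alpha}$;
\item[(P2)] $\|G\|^2\le n^{2+\alpha}$ and $\|G\|_\partial^2\le mn^{1+\alpha}$.
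\end{itemize}
Every $\M$-patch is an $\M_1$-patch. The flux $j_G$ equals $(2k^2)^{-1}\sum_{x_e\in S}z_e$ on each $k$-square $S$, and vanishes outside $Q$. Let $\chi$ be a smooth even mollifier of radius $m/2$, and $\eta=\chi*\chi$. The coarse flux and the \emph{microscopic energy} are
\be
u_G=\chi*j_G,\qquad \cE(G)=\|G\|^2-2\|u_G\|_2^2 .
\ee

\begin{proposition}\label{exch}
With probability at least $1-e^{-n^\alpha/C}$ the configuration is \emph{regular}, in the following sense. Every patch has $\cE\ge-n^2$. Moreover, for every $\M$-patch $F$ and every $\M_1$-patch $G$, there is a graph $G'$ with the same degrees as $G$ such that
\be
\|G'\|^2\le\|G\|^2-\cE(G)+\cE(F)+n^{2-1/200},\qquad K_\M(G')\le2n^{2-\alpha}. \label{ex}
\ee
\end{proposition}

\begin{proof}
We measure test functions on $\mathbb R^2$ by the Hilbert norm
\[
[\zeta]^2=n^{-2}\|\zeta\|_2^2+\sum_{i=1}^3\|\nabla^i\zeta\|_2^2,
\]
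and signed measures by the dual norm $\|\cdot\|_*$. Fourier inversion gives $\|\delta_x\|_*\lesssim\sqrt{\log n}$.

\emph{Step 1: three likely events.} By Chernoff's bound, with the stated probability,
\begin{itemize}
\item[(R1)] every axis-parallel square in $Q$ of side $a\ge n^\alpha$ contains $a^2(1+O(a^{-1/2}))$ points of each color.
\end{itemize}
Then $2\|u_G\|_2^2\le2\|j_G\|_2^2\le(1+O(k^{-1/2}))\|G\|^2$, which gives $\cE\ge-n^2$. We include (R1) in the meaning of regular.

Let $\cU$ be the set of fields $\chi*j$ with $j$ supported within distance $m$ of $Q$ and $\|j\|_2\le n^{1+\alpha}$. Each $h\in\cU$ satisfies
\[
\|h\|_\infty\lle n^{1/20},\qquad \|\nabla h\|_\infty\lle n^{-9/10},\qquad \|\nabla h\|_2\lle n/m .
\]
Averaging over squares of side $\eps m\,n^{-C\alpha}$ shows that $\cU$ has an $\eps n$-net $\cU_0\subset\cU$ in $L^2$ with $\log|\cU_0|\lle n^{3/20}$.

For $h\in\cU_0$ let $h_S$ be its value at the center of the $k$-square $S$. Translate the blue points of each $S$ by $-h_S$, periodically within $S$, and call the result $B^h$. Given the numbers of points in the $k$-squares, $(R,B^h)$ has the same law as $(R,B)$. Now translate the points of $B^h\cap S$ by $+h_S$, without periodicity, and call the result $\tilde B$. It differs from $B$ only in the points that wrapped around, which lie in strips of total area $O^*(n^{31/20})$. The second event is:
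\begin{itemize}
\item[(R2)] for all $h\in\cU_0$, $O^*(n^{31/20})$ points wrap around, and $|(\tilde B-B)(\zeta)-\int_Qh\cdot\nabla\zeta|\lle\eps n[\zeta]$ for all $\zeta$.
\end{itemize}
Indeed, the mean of $(\tilde B-B)(\zeta)$ is $\sum_S\int_0^1dt\int_{S+th_S}h_S\cdot\nabla\zeta$. By Cauchy--Schwarz it differs from $\int_Qh\cdot\nabla\zeta$ by $O^*(n^{33/40})[\zeta]$. The fluctuation of $\tilde B-B$ is a centered Poisson integral, over the strips, of vectors of norm $O(\sqrt{\log n})$. By Bernstein's inequality in Hilbert space~\cite{Pinelis}, its norm exceeds $\eps n$ with probability at most $\exp(-n^{2/5-C\alpha})$. A union bound over $\cU_0$ applies, and Chernoff's bound controls the number of wrapped points.

The third event is:
\begin{itemize}
\item[(R3)] for all $h\in\cU_0$ and all $\M$-patches $F$, there is a graph $\tilde F$ on $(R,B^h)$ satisfying (P1), with
\[
\|\tilde F\|\le\|F\|+C\eps n,\qquad\|u_{\tilde F}-u_F\|_2\le C\eps n,\qquad\|\tilde F\|_\partial\lle\eps n .
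\]
\end{itemize}
To obtain it, condition on the numbers of points in the $k$-squares, assumed to be at most $2k^2$, and label the points. For $u\in\cU_0$ and an integer $0\le a\le n^{1+\alpha}$, let
\[
\Phi=\min_H\Big\{(\|H\|-a)_++\big(\|H\|_\partial-\sqrt{mn^{1+\alpha}}\big)_++\|u_H-u\|_2\Big\},
\]
where $H$ ranges over the graphs satisfying (P1). This range depends only on the labels, and so does the set of edges entering $\|H\|_\partial$. Hence $\Phi$ is an $O(1)$-Lipschitz function of the positions, for the Euclidean norm. By Gaussian concentration on a cube of side $k$~\cite{Ledoux}, it deviates from its conditional mean by more than $\eps n$ with probability at most $2e^{-c\eps^2n^2/k^2}$. A union bound gives $|\Phi(R,B^h)-\Phi(R,B)|\le2\eps n$ for all $h,u,a$. Taking $a=\lceil\|F\|\rceil$ and $u$ within $\eps n$ of $u_F$ yields (R3).

The rest of the proof is deterministic.

\emph{Step 2: changing the flux.} Choose $h\in\cU_0$ within $\eps n$ of $\chi*(u_G-u_F)$, and take $\tilde F$ from (R3). Then
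\be
\|h-\eta*(j_G-j_{\tilde F})\|_2\lesssim\eps n. \label{h}
\ee
Moving the blue ends of $\tilde F$ by $h_S$ gives a graph $F'$ on $(R,\tilde B)$. Its edge vectors are $z_e+h(x_e)$, up to an error whose $\ell^2$ norm is $O^*(n^{3/5})$. Using (R1) to replace sums by integrals,
\begin{align}
\|F'\|^2&\le\|\tilde F\|^2+4\int j_{\tilde F}\cdot h+2\|h\|_2^2+O^*(\eps n^2)\nonumber\\
&\le\|\tilde F\|^2+4\int u_{\tilde F}\cdot(u_G-u_{\tilde F})+2\|u_G-u_{\tilde F}\|_2^2+O^*(\eps n^2)\nonumber\\
&\le\cE(F)+2\|u_G\|_2^2+O^*(\eps n^2). \label{en}
\end{align}
By (\ref{h}), the $L^2$ norm of $h$ outside $Q_8$ is $O^*(\eps n)$. Call \emph{outer} the edges with an end outside $Q_7$. The outer edges of $G$ and of $F'$ then have total squared length $O^*(\eps^2n^2)$.

\emph{Step 3: $F'$ and $G$ carry nearly the same charge.} Put $q_H(\zeta)=\sum_{e\in H}(\zeta(y_e)-\zeta(x_e))$. We use the pointwise bound $|\zeta(y)-\zeta(x)|\lesssim|y-x|(g(x)+g(y))$, where $g$ is the maximal function of $\nabla\zeta$~\cite{Hajlasz}. By the Sobolev embedding and the maximal theorem, the suprema of $g^2$ over unit squares sum to $O([\zeta]^2)$. The sets $R,B,\tilde B$ have $O^*(1)$ points per unit square. Hence any subgraph $H$ of $G$ or $F'$ satisfies
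\be
\|q_H\|_*\lle\|H\| . \label{haj}
\ee
We claim that
\be
\|q_{F'}-q_G\|_*\lle\eps n. \label{charge}
\ee
Let $[\zeta]\le1$, and write $\zeta=\zeta_1+\zeta_2$ with $\zeta_1=\eta*\zeta$. Since $\|\nabla^2\zeta_1\|_\infty\lesssim m^{-2}$, Taylor's formula, (R1), (P1) and the smallness of $h$ outside $Q_8$ give
\[
(q_{F'}-q_G)(\zeta_1)=2\int(j_{\tilde F}+h-j_G)\cdot\nabla\zeta_1+O^*(\eps n)=-2\int h\cdot\nabla\zeta_2+O^*(\eps n),
\]
where the last step uses (\ref{h}).

Next let $\vartheta$ be a cutoff at scale $m$, supported in $Q_2$ and equal to one on $Q_3$. Since $\|\zeta_2\|_2\lesssim m$, we have $[\vartheta\zeta_2]\lesssim1$. Only outer edges see $(1-\vartheta)\zeta_2$, and by (\ref{haj}) they contribute $O^*(\eps n)$. On the support of $\vartheta$ all but $O(n^{1/5})$ points have degree two. Thus, by (R2),
\[
(q_{F'}-q_G)(\zeta_2)=2(\tilde B-B)(\vartheta\zeta_2)+O^*(\eps n)=2\int h\cdot\nabla\zeta_2+O^*(\eps n).
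\]
The two contributions cancel, which proves (\ref{charge}).

\emph{Step 4: gluing.} Let $G_0$ and $F_0$ consist of the edges of $G$ and $F'$ with red end in $Q_5$ and blue end in $Q_2$. Only $O^*(n^{1/10})$ edges are longer than $m$. By (P1), the red degrees of $G_0$ and $F_0$ therefore differ by $O(n^{1/5})$ in total. Make them equal by deleting edges from $F_0$, or by adding edges of length zero with a fictitious blue end.

Let $H=(G\setminus G_0)\cup F_0$. It has the red degrees of $G$, and
\be
\|H\|^2\le\|F'\|^2+O^*(\eps^2n^2). \label{H}
\ee
Let $\nu_G,\nu_H$ be the multisets of blue ends of $G,H$ lying in $Q_1$. Their difference is $q_{G_0}-q_{F_0}$. By (\ref{haj}) and (\ref{charge}) it has norm $O^*(\eps n)$. Its total variation is $O^*(\eps^2n^2)$, because inside $Q_7$ it comes only from wrapped points and from $O(n^{1/5})$ exceptions.

\emph{Step 5: repairing the blue ends.} Tile $Q_1$ by squares of side between $n^\alpha$ and $2n^\alpha$. From two copies of $B\cap Q_1$ delete at most $n^{1/5}$ points, in distinct tiles, to get a multiset $\nu$ with the cardinality of $\nu_G$. Let $\nu'$ be either $\nu_G$ or $\nu_H$. Then $\sigma=\nu-\nu'$ has norm $O^*(\eps n)$, total variation $O^*(\eps^2n^2)$, and variation $O^*(1)$ in each tile.

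Let $f,f'$ be the tile averages of $\nu,\nu'$, so that $1\le f\le3$. Take $\zeta$ with $\int_{Q_1}|\nabla\zeta|^2\le1$ and zero mean. Extend it to the plane and mollify it at unit scale, obtaining $\bar\zeta$ with $[\bar\zeta]\lesssim1$. The Poincar\'e and Cauchy--Schwarz inequalities give
\[
\Big|\int\zeta\,(f-f')-\sigma(\bar\zeta)\Big|\lle\Big(\sum_{\rm tiles}|\sigma|({\rm tile})^2\Big)^{1/2}\lle\eps n .
\]
The Wasserstein distance $W_2(f,f')$ is at most $2(\inf f)^{-1/2}\|f-f'\|_{H^{-1}}$~\cite{Peyre}, so it is $O^*(\eps n)$.

In the optimal plan, mass that changes tile either starts within $\eps^{2/3}$ of a tile boundary or travels farther than $\eps^{2/3}$. Its amount is therefore $O^*(\eps^{2/3}n^2)$. Charge each unit of it the squared diameter of the union of its two tiles. The total charge is again $O^*(\eps^{2/3}n^2)$. Transportation problems with integer marginals have integer optima, so some plan between tiles moves whole points at no greater charge. The points that remain in a tile can be kept fixed, except for at most $|\sigma|({\rm tile})$ of them.

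Composing the two maps gives a bijection from $\nu_H$ to $\nu_G$. It moves $O^*(\eps^{2/3}n^2)$ points, with total squared displacement of the same order. Apply it to the blue ends of $H$ and call the result $G'$. This graph has the degrees of $G$, and $\|G'\|\le\|H\|+O^*(\eps^{1/3}n)$. With (\ref{en}) and (\ref{H}) we get the first bound in (\ref{ex}), since $\eps^{1/3}=n^{-1/120}$.

A cycle of $G'$ either comes from a cycle of $\tilde F$, or contains an added edge, a moved edge or an edge of $G\setminus G_0$. There are $O^*(\eps^{2/3}n^2)$ such edges, which gives the second bound.
\end{proof}

Let $\mu_\M$ be the minimum of $\cE$ over $\M$-patches, or $+\infty$ if there is none. Define
\be
\delta_\M=\begin{cases}\mu_\M-\mu_{\M_1}&\text{if $(R,B)$ is regular and }\mu_\M\le n^{2+\alpha/2},\\0&\text{otherwise,}\end{cases}
\qquad\gamma_\M(n)=\frac{\overline{\delta_\M}}{n^2}.
\ee
Then $0\le\delta_\M\le2n^{2+\alpha/2}$. These quantities depend neither on $p$ nor on $\Omega$.

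\subsection{The large-scale displacement}

We return to the $2N$ points and treat two cases together.
\begin{itemize}
\item For $p=2$, $n$ is any number in $[N^{1/16},N^{1/4}]$, and $[0,L]^2$ is a single \emph{block}.
\item For $p>2$, on the torus, $n=T^{1/10}$, and the blocks are the squares of a grid of mesh about $T$.
\end{itemize}
We put $w_N=T^{p/2-1}$, and $\theta$ denotes a positive exponent that may depend on $p$ and change from line to line. We shall use
\be
b(z,\xi)=c(z)-c(\xi)-\nabla c(\xi)\cdot(z-\xi)\asymp(|\xi|+|z-\xi|)^{p-2}|z-\xi|^2 . \label{b}
\ee
Given a random field $\xi(x)$, a random cover is \emph{smooth} if $\E\sum_eb(z_e,\xi(x_e))\le Nw_Nn^{o(1)}$. A random set $X\subset R$ is \emph{negligible} if $\E\sum_{x\in X}(1+|\xi(x)|)^{p-2}\lesssim Nw_Nn^{-\theta}$.

\begin{proposition}\label{field}
There is a random field $\xi$, equal to zero for $p=2$, with $|\xi|\le T^C$, $|\nabla\xi|\le T^{-2}$ and $\E\sum_{x\in R}|\xi(x)|^p\lesssim NT^{p/2}$, such that:
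\begin{itemize}
\item[(a)] for a smooth cover, the exchanges of Lemma~\ref{merge} cost on average at most $Nw_Nn^{o(1)}$, and $O(Nw_Nn^{-\theta})$ if the points $x_i$ at which they occur form a negligible set;
\item[(b)] the doubled optimal assignment, the optimal 2-factor and the optimal tour are smooth.
\end{itemize}
\end{proposition}

\begin{proof}
Part (a) needs only the listed bounds on $\xi$. For an exchange at $x_i$, put $\xi_i=|\xi(x_i)|$ and $t_i=s_i+|z-\xi(x_i)|+|z'-\xi(x_{i+1})|$. By (\ref{swap}) the total cost is at most
\[
C\Big(\sum(\xi_i+t_i)^{p-2}t_i^2\Big)^{1/2}\Big(\sum(\xi_i+t_i)^{p-2}s_i^2\Big)^{1/2}.
\]
The first sum has mean at most $Nw_Nn^{o(1)}$. By H\"older's inequality, $\sum\xi_i^{p-2}s_i^2$ has mean $O(Nw_N)$, and mean $O(Nw_Nn^{-\theta})$ over a negligible set. For $p>2$ the remaining term $\sum t_i^{p-2}s_i^2$ has mean at most $N(w_Nn^{o(1)})^{1-2/p}\lesssim Nw_Nn^{-\theta}$. This proves (a).

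For $p=2$, part (b) is the bound $\overline{E^*_\M}\lesssim NT$. For $p>2$ we take $\xi$ from the nonlinear Poisson equation, whose relation with matching was established in~\cite{AVT}. From here on, $L^r$ norms on the torus are normalized by its area.

Let $\ell_1$ be a large power of $T$, and $\ell_2$ (chosen to divide $L$) of the order of a much larger power. Let $f,g$ be the averages of $R,B$ on a grid of mesh $\ell_2$, and let $J$ be the periodic gradient with $\dive J=f-g$. At each point $J$ is a sum of independent, centered, bounded terms of total variance $O(T)$, so $\E|J|^r\lesssim_rT^{r/2}$. By Bernstein's inequality and a union bound, with probability $1-O(N^{-2p})$ we have
\[
\|J\|_\infty\lesssim T,\qquad|f-1|+|g-1|\lesssim T/\ell_2,
\]
and each block holds $O(T^2)$ red points. The complementary event does not affect our averages, and on it we set $\xi=0$.

Let $\Xi$ minimize $\|\Xi\|_p$ under the constraint $\dive\Xi=f-g$. Then $\|\Xi\|_p\le\|J\|_p$ and $\nabla c(\Xi)=\nabla\varphi$ for a periodic $\varphi$. Thus $\Xi$ is the flux of a $p'$-Laplace equation with datum $\dive J$, where $p'=p/(p-1)$. By~\cite{DKS}, the BMO seminorm of such a flux on a ball is bounded by a constant times the sum of its mean oscillation and of the BMO seminorm of $J$, both on the doubled ball. So $\|\Xi\|_{\rm BMO}\lesssim T$. By the John--Nirenberg inequality, the $L^p$ average of $\Xi$ on every unit disk is $O(T^2)$.

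Let $\xi,\varphi_1,f_1,g_1$ be the mollifications of $\Xi,\varphi,f,g$ at scale $\ell_1$. With $C$ depending only on $p$,
\be
|\xi|+|\nabla\varphi_1|\le T^C,\qquad|\nabla\xi|+|\nabla^2\varphi_1|\le T^C/\ell_1 . \label{sup}
\ee
This gives the listed bounds on $\xi$.

Minimizers are stable. Suppose that the data of $\Xi$ and $\Xi'$ differ by $\dive V$, so that $\Xi'+V$ is a competitor for $\Xi$. The average of $b(\Xi'+V,\Xi)$ equals $\|\Xi'+V\|_p^p-\|\Xi\|_p^p$, and $\|\Xi'\|_p\le\|\Xi\|_p+\|V\|_p$. By (\ref{b}),
\be
\|\Xi-\Xi'\|_p^p\lesssim\|V\|_p\,(\|\Xi\|_p+\|V\|_p)^{p-1}. \label{stab}
\ee
A translation by at most $\ell_1$ changes $f-g$ by the divergence of a field of size $O(\ell_1T/\ell_2)$. Hence, for $\ell_2$ large, $\|\Xi-\xi\|_p$ and $\|\nabla c(\xi)-\nabla\varphi_1\|_{p'}$ are at most $1/\ell_1$.

The sum $\sum_e(\varphi_1(y_e)-\varphi_1(x_e))$ is the same for all covers. Expanding it with (\ref{sup}), we find that every random cover of mean cost $O(NT^{p/2})$ satisfies
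\be
\sum_ec(z_e)=\sum_eb(z_e,\xi(x_e))+Z+{\rm error},\qquad\E|{\rm error}|\lesssim N, \label{null}
\ee
where $Z$ does not depend on the cover.

It remains to exhibit one smooth cover. We transport $R\to f\to f_1\to g_1\to g\to B$.
\begin{itemize}
\item The first and last steps have mean $p$-cost $O(N(\log T)^{p/2})$, by the AKT bound in each square of side $\ell_2$.
\item The second and fourth steps have $p$-cost $O(N)$, since the densities are close to one and differ by the divergence of a bounded field.
\item For the middle step, use the flow of $\xi/((1-t)f_1+tg_1)$ for $0\le t\le1$. By (\ref{sup}) it sends $x$ to $x+\xi(x)+O(1)$.
\end{itemize}
The composed coupling has $\E\int|z-\xi(x)|^p\lesssim N(\log T)^{p/2}$, so $\E\int b\lesssim Nw_N\log T$ by H\"older's inequality. By Birkhoff's theorem some matching does at least as well. Then (\ref{null}) shows that the doubled optimal assignment is smooth. By (a) we have $\overline{\Delta_\M}\le Nw_Nn^{o(1)}$, and (\ref{null}) gives the other two cases.
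\end{proof}

\subsection{From patches to the total cost}

\begin{proposition}\label{main}
For $\M=\M_2,\cH$, the limit $\gamma_\M=\lim_n\gamma_\M(n)$ exists and is finite, and
\be
\overline{\Delta_\M}=\gamma_\M\;\E\int w(\xi(x))\,dx+O(Nw_Nn^{-\theta}). \label{gap}
\ee
\end{proposition}

\begin{proof}
For a block $D$, let $\xi_D\in\mathbb Z^2$ be nearest to the value of $\xi$ at its center. For $p>2$ we discard the blocks with $|\xi_D|<n^4=T^{2/5}$, whose red points form a negligible set. In the others write $\frac12z\cdot D^2c(\xi_D)z=w_D|\mathsf Az|^2$, with $w_D=w(\xi_D)$ and $\det\mathsf A=1$. The eigenvalues of $\mathsf A$ are $(p-1)^{\pm1/4}$. For $p=2$ we have simply $w_D=1$ and $\mathsf A=1$.

Take a grid of squares $Q$ of side $n$, with an independent uniform offset. The \emph{cells} of $D$ are the sets $P=\mathsf A^{-1}Q$ contained in $D$. To such a cell we attach the configuration $\mathsf A(R\cap P)$, $\mathsf A((B-\xi_D)\cap P)$ in $Q$. A cover induces a graph on it, made of the edges with $x_e\in P$ and $x_e+z_e-\xi_D\in P$. Let $G_1$ and $G_\M$ be the graphs induced by the doubled optimal assignment and by the optimal element of $\M$.

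A cell is \emph{good} if its configuration is regular, $G_1$ is an $\M_1$-patch, $G_\M$ is an $\M$-patch, and $\mu_\M\le n^{2+\alpha/2}$. We give each cell the weight $n^2w_D$, and estimate the mean weight of the cells that are not good.

By Proposition~\ref{field}(b), $\sum w_D\|G\|^2$ has mean at most $Nw_Nn^{o(1)}$ for $G=G_1,G_\M$. The random offset gains a factor $O(m/n)$ for $\sum w_D\|G\|_\partial^2$. A missing degree in $Q_1$ comes from an edge with $|z_e-\xi_D|\gtrsim m$. For such an edge $b(z_e,\xi(x_e))\gtrsim w_Dm^2$, because $\xi$ varies slowly, and for the same reason each edge is counted by $O(1)$ cells. Also $K_\M(G_\M)\le1$. Markov's inequality now gives two bounds.
\begin{itemize}
\item The cells where $G_1$ or $G_\M$ fails to be a patch have mean weight at most $Nw_Nn^{-\alpha+o(1)}$.
\item Among the other cells, those with $\mu_\M>n^{2+\alpha/2}$ have mean weight at most $Nw_Nn^{-\alpha/2+o(1)}$, since $\mu_\M\le\|G_\M\|^2$.
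\end{itemize}
In a fixed region of area $a$ the points are within total variation $O(a/N)$ of Poisson points. There are at most $T^C$ possible values of $\xi_D$. A union bound over them shows that irregular cells contribute less than either of the above. Hence the red points outside good cells form a negligible set.

In a good cell, graphs with equal degrees have equal sums of $c(\xi_D)+\nabla c(\xi_D)\cdot(z_e-\xi_D)$. For $p>2$ all their edges satisfy $|z_e-\xi_D|\lesssim n\le n^{-3}|\xi_D|$. Replacing $G$ by the graph $G'$ of Proposition~\ref{exch} therefore changes the true cost by
\be
w_D\big(\|G'\|^2-\|G\|^2+O(1)\big). \label{rep}
\ee

\emph{Lower bound.} Start from the optimal element of $\M$. In each good cell apply Proposition~\ref{exch} with $G=G_\M$ and with $F$ a minimizer for $\mu_{\M_1}$. Since $\cE(G_\M)\ge\mu_\M$, the cost falls by at least $w_D(\delta_\M-2n^{2-1/200})$. The result is a cover, so it costs at least $2E^*_{\M_1}$.

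\emph{Upper bound.} Start from the doubled optimal assignment. In each good cell apply Proposition~\ref{exch} with $G=G_1$ and with $F$ a minimizer for $\mu_\M$. The cost rises by at most $w_D(\delta_\M+2n^{2-1/200})$. The new cover is smooth, because $\|G'\|^2\le\|G_1\|^2+\|G_\M\|^2+2n^2$.

A forbidden cycle through a red point of a good cell either lies in $G'$ or contains one of the $O(mn)$ points of the cell whose degree in $G'$ is less than two. So each good cell meets $O(n^{2-\alpha})$ forbidden cycles in its red points. Apply Lemma~\ref{merge}, taking for $X$ the red points of each block in turn. For $p>2$, only a mean fraction $O(1/T)$ of the pairs $x_i,x_{i+1}$ lie in different blocks. The exchanges thus occur on a negligible set. By Proposition~\ref{field}(a) they cost $O(Nw_Nn^{-\theta})$ on average.

The two bounds give
\be
\overline{\Delta_\M}=\E\sum_{\rm cells}w_D\,\delta_\M+O(Nw_Nn^{-\theta}). \label{sum}
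\ee
We have extended the sum to all cells. This is allowed because $\delta_\M\le2n^{2+\alpha/2}$, and a cell that is not good can have $\delta_\M\neq0$ only if $G_1$ or $G_\M$ fails to be a patch.

For $p=2$, Poisson approximation in each cell turns (\ref{sum}) into
\[
\overline{\Delta_\M}/N=\gamma_\M(n)+O(n^{-\theta}).
\]
The left side does not depend on $n$. Choosing $N=\lceil n^8\rceil$, we get $|\gamma_\M(n)-\gamma_\M(n')|\lesssim n^{-\theta}$ whenever $n\le n'\le n^2$. Summing along $n,n^2,n^4,\dots$ shows that $\gamma_\M(n)=\gamma_\M+O(n^{-\theta})$. This proves (\ref{gap}) for $p=2$.

For $p>2$, fix a block, the offset and a value of $\xi_D$. For Poisson points the roughly $n^{18}$ cells of the block are independent. By Hoeffding's inequality, the average of $\delta_\M/n^2$ over them is within $1/n$ of $\gamma_\M(n)$, except with probability $O(e^{-n})$. Poisson approximation and a union bound over the values of $\xi_D$ extend this to the actual shift. Inserting it in (\ref{sum}) gives (\ref{gap}).
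\end{proof}

For $p=2$ we have $w=1$. Undoing the dilation, we obtain Theorem~\ref{t1}, except for the positivity of $\gamma_{\M_2}$, and the case $p=2$ of Theorem~\ref{t2}.

\subsection{The average weight}

Let $p>2$. On the unit torus, let $J_\Lambda$ be the gradient field whose divergence is white noise restricted to the wave vectors $0<|k|\le\Lambda$. Its variance is $m_\Lambda\sim\log\Lambda/2\pi$. Let $H_\Lambda$ be the field of least $L^p$ norm with the same divergence. Theorem~2.2 of~\cite{AGGT} states that
\be
\E\int|H_\Lambda|^p\sim\kappa_p\,m_\Lambda^{p/2}, \label{gauss}
\ee
with the constant of (\ref{aggt}). The next lemma says that this relation can be differentiated. Its proof is one step of the scale-by-scale picture of~\cite{AGGT}.

\begin{lemma}\label{weight}
$\E\int w(H_\Lambda)\sim\frac p2\,\kappa_p\,m_\Lambda^{p/2-1}$.
\end{lemma}
\begin{proof}
Divide all fields by $\sqrt{m_\Lambda}$, and write $H$ for the normalized $H_\Lambda$. Fix small $t,\nu>0$ and put $\Lambda'=\Lambda e^{\sqrt{\log\Lambda}}$. Let $J'$ be the gradient field of the band $\Lambda'<|k|\le\Lambda'\Lambda^t$. It is independent of $H$, and its variance tends to $t$. The field of the band $\Lambda<|k|\le\Lambda'$ tends to zero. By (\ref{gauss}), the mean minimal energy for the datum $\dive(H+J')$ therefore tends to $\kappa_p(1+t)^{p/2}$. We now compute it in a second way.

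Cut the torus into squares $S$ of side about $(\Lambda\Lambda')^{-1/2}$, and let $H_S$ be the average of $H$ on $S$. Translations of this size change $J_\Lambda$ by $o(1)$. By (\ref{stab}), $H$ may thus be replaced by $H_S$ with an error $o(1)$ in $L^p$.

Select the squares with $\nu\le|H_S|\le1/\nu$. For each of them put $A=D^2c(H_S)$, and solve $\dive(A^{-1}\nabla\psi_S)=\dive J'$ on the torus. Write $j_S=A^{-1}\nabla\psi_S=J'+\nabla^\perp\sigma_S$. Given $H$, the mean-zero potentials $\psi_S,\sigma_S$ are centered Gaussian fields of size $O_\nu(1/\Lambda')$. The angular mean of $1/(e\cdot A^{-1}e)$ over unit vectors $e$ is $\sqrt{\det A}$, so
\be
\tfrac12\,\E[\,j_S\cdot Aj_S\,|\,H]=t\,w(H_S)+o(1). \label{ang}
\ee
Let $\vartheta_S$ be a cutoff supported in $S$ and equal to one outside a fraction $\nu$ of it. Summing over the selected squares, put
\[
j=J'+\sum\nabla^\perp(\vartheta_S\sigma_S),\qquad\psi=\sum\vartheta_S\psi_S .
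\]
The terms containing $\nabla\vartheta_S$ vanish as $\Lambda\to\infty$.

The field $H+j$ is admissible, and $v=\nabla c(H)+\nabla\psi$ is a periodic gradient. By convex duality the minimal energy lies between $\int c(H+j)$ and $\int c(H+j)-\int\mathcal G$, where
\[
\mathcal G=c(H+j)+c^*(v)-v\cdot(H+j)
\]
and $c^*$ is the Legendre transform of $c$. On a selected square, Taylor expansion gives $\mathcal G=\frac12(1-\vartheta_S)^2J'\cdot AJ'$, up to a mean error $O_\nu(t^{3/2})+o(1)$. On the other squares $\mathcal G=b(H+J',H)$. By (\ref{b}) and the bound on $\E\int|H|^p$, these contribute $O(t\nu^{p-2}+t\nu^2+t^{p/2})+o(1)$.

Since $j$ is centered given $H$, we have $\E\int c(H+j)=\E\int c(H)+\E\int b(H+j,H)$. We evaluate the last term by (\ref{ang}), with errors of the same kinds. Altogether,
\[
\limsup_{\Lambda\to\infty}\Big|\kappa_p(1+t)^{p/2}-\kappa_p-t\,\E\int w(H)\Big|\le Ct\nu^\theta+C_\nu t^{1+\theta}.
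\]
Divide by $t$, and let $t\to0$ and then $\nu\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
We compare $\xi$ with $H_\Lambda$ for $\Lambda=L/\ell_2$, using the Gaussian replacement of~\cite{AGGT}. Let $J^\sharp$ be the gradient field of $R-B$ restricted to wave vectors $|k|\le1/\ell_2$. The difference $J-J^\sharp$ is a sum of independent centered terms. Its kernel is bounded and has square integral $O(1)$, as one sees by comparing both kernels with the gradient of the Green function mollified at scale $\ell_2$. So all moments of $J-J^\sharp$ are $O(1)$.

On the unit torus, $J^\sharp$ is $N^{-1/2}$ times a sum of $N$ independent identically distributed centered fields with the covariance of $\sqrt2J_\Lambda$. These have $L^2$ norm at most $a=O(\sqrt T)$, and lie in a space of dimension $d_0=O(N/\ell_2^2)$. Zhai's theorem~\cite{Zhai} couples such a sum with its Gaussian limit, with root mean square error $O(a\sqrt{d_0/N}\log N)=O(T^{3/2}/\ell_2)$. Interpolation with the moments of order $2p$ makes the error $o(1)$ in $L^p$.

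By (\ref{stab}), under this coupling $\E\|\xi-\sqrt2H_\Lambda\|_p^p=o(T^{p/2})$. Since $2m_\Lambda\sim T/2\pi$, Lemma~\ref{weight} and (\ref{gap}) give
\be
\overline{\Delta_\M}=\big(\gamma_\M+o(1)\big)\,\frac p2\,\kappa_p\,N\Big(\frac T{2\pi}\Big)^{\frac p2-1}.
\ee
Dividing by $2\overline{E^*_{\M_1}}\sim2\kappa_pN(T/2\pi)^{p/2}$ completes the proof.
\end{proof}

\subsection{The constants are positive}

We show that $\overline{\Delta_{\M_2}}\gtrsim N$ for $p=2$ on the dilated torus. Frieze and Pegden~\cite{FP} separated monopartite constants by means of rare local configurations, and we use the same idea. Here the red and blue parts of the configuration must also be placed so that they get joined to each other.

Lift the points periodically to the plane. By duality there is a convex function $u$, with $u-|x|^2/2$ periodic, such that $y\in\partial u(x)$ for every edge $(x,y)$ of the optimal assignment $\pi$. Call an edge $(x_0,y_0)$ of $\pi$ \emph{tame} if:
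\begin{itemize}
\item[(T1)] for every unit vector $e$ there is a red point $x_1$ with $|x_1-x_0|\le r$ and $(x_1-x_0)\cdot e\ge1$;
\item[(T2)] the subgradients of $u$ on the disk of radius $r$ around $x_0$ form a set of diameter at most $\Gamma$, and likewise for the Legendre transform $u^*$ around $y_0$;
\item[(T3)] at most $t$ points lie within $3\Gamma'$ of $x_0$ or of $y_0$, where $\Gamma'=2+2(r+1)\Gamma$.
\end{itemize}
We can fix $r$, then $\Gamma$, then $t$, so that on average at least $N/2$ edges are tame. This is clear for (T1) and (T3). For (T2), the second difference $u(x+a)+u(x-a)-2u(x)$ is nonnegative and has spatial mean $|a|^2$. By convexity, the sum of these differences for $a=(4r,0)$ and $(0,4r)$, multiplied by $C/r$, bounds the diameter of the subgradients on the disk of radius $2r$ around $x$. This diameter therefore exceeds $\Gamma$ on an area $O(Nr/\Gamma)$. By Cauchy--Schwarz, (T2) fails on average for $O(N\sqrt{r/\Gamma})$ edges.

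Let $V=\{1,\dots,s\}^2$, with $s$ large in terms of $t$, and let $a>0$ be small in terms of $s$ and $\Gamma$. Given a tame edge, add for each $v\in V$ a red point within $as^{-3}$ of $x_0+av$ and a blue point within $as^{-3}$ of $y_0+av$. We call the edge between these two points a twin edge.

Let $\varrho(x,y)\ge0$ be the reduced cost of an edge for any optimal dual solution of the enlarged assignment problem. For a 2-factor $F$, the sum of $\varrho$ over $F$ is its excess over twice the optimal assignment. We claim that
\be
\sum_{e\in F:\ x_e\text{ is new}}\varrho(e)\ge a^2. \label{obs}
\ee

The pair $(u,u^*)$ is a feasible dual solution of the enlarged problem. By (T2), it shows that $\pi$ together with the twin edges is within $O(\Gamma as^3)\le1$ of the optimum. So $\varrho\le1$ on $\pi$.

Let $(x,y)$ be an edge with $x$ new and $\varrho(x,y)\le1$. Choose $x_1$ by (T1) in the direction of $y-y_0$, and let $y_1$ be its partner in $\pi$. Then
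\[
2(x_1-x)\cdot(y-y_1)=\varrho(x,y)+\varrho(x_1,y_1)-\varrho(x,y_1)-\varrho(x_1,y)\le2 .
\]
Since $|y_1-y_0|\le\Gamma$, this implies $|y-y_0|\le\Gamma'$.

Suppose that (\ref{obs}) fails. By (T3), at most $2t$ edges of $F$ join new red points to old blue points. The subgraph $F_c$ between new points thus has at least $2s^2-2t$ edges, of which at most $s^2$ are twin edges. Subtract $y_0-x_0$ from all edge vectors and measure lengths in units of $a$. Then $F_c$ costs at least $s^2-2t-O(1)$.

The red and the blue ends of $F_c$ are each two copies of $V$, with the same number of vacancies, at most $2t$. One vacancy can be moved to any occupied site by shifting points along a lattice path and jumping over empty sites, at cost $O(t^2s)$. By the triangle inequality for $W_2$, some graph with the degrees of $F_c$ costs $O(t^4s)$. For large $s$ it is cheaper than $F_c$ by more than $a^2$ in the original units. Graphs with equal degrees differ in cost by the difference of their reduced costs, and $\varrho\ge0$. So the reduced cost of $F_c$ exceeds $a^2$, a contradiction.

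Now take $N+s^2$ random points of each color. Count the ways of choosing $s^2$ labeled points of each color, together with a tame edge of the remaining instance, so that the chosen points lie in the prescribed disks. The mean number of choices is at least
\[
N^{2s^2}\cdot\frac N2\cdot\Big(\frac{\pi a^2s^{-6}}N\Big)^{2s^2}=c\,N,\qquad c>0 .
\]
A given red point is among the chosen points in a bounded number of these choices. Indeed $x_0$ is within distance one of it, $y_0$ is within $\Gamma'$ of its partner in the enlarged optimal assignment, and (T3) applies. Summing (\ref{obs}) over the choices gives $\overline{\Delta_{\M_2}}\gtrsim N$. Hence $\gamma_{\M_2}>0$, and $\gamma_\cH\ge\gamma_{\M_2}$ by (\ref{ine}). This completes the proof of Theorem~\ref{t1}.

\section{Comparison with numerical results}\label{numerics}

We report no new simulations. For $p=2$ on the square, Ref.~\cite{CCDM} fitted the constant term of the average cost. The values were $1.603(2)$ for the tour, $1.577(2)$ for the 2-factor and $1.502(2)$ for twice the assignment. Theorem~\ref{t1} and (\ref{xu}) show that these constants exist and that the first two exceed the third. The fits suggest
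\[
\gamma_\cH\approx0.10,\qquad\gamma_{\M_2}\approx0.075 .
\]
They rest on $N\le300$ for the tour and $N\le1000$ for the other problems, so they are only indicative. With these values, Theorem~\ref{t2} says that the tour exceeds twice the assignment by a fraction of about $0.16\,p/\log N$, for every $p\ge2$.

\section{Conclusions}\label{fine}

In two dimensions the cost of a bipartite tour or 2-factor splits into a large-scale part, shared with the assignment, and a microscopic part, which is strictly larger than for the assignment. The microscopic excess does not depend on the boundary conditions. It depends on the cost function only through the factor $\sqrt{\det D^2c}$. This gives, on the torus,
\be
\lim_{N\to\infty}\log N\left(\frac{\overline{E^*_\M}}{2\,\overline{E^*_{\M_1}}}-1\right)=\frac{\pi p}2\,\gamma_\M>0,\qquad p\ge2,\quad\M=\M_2,\cH .
\ee
For $p=2$, on both the square and the torus, it gives the average cost up to a polynomially small error.

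We have not evaluated the two constants, nor proved that $\gamma_{\M_2}<\gamma_\cH$. We expect the same law for $1<p<2$. In that range the weight (\ref{w}) is singular at $\xi=0$, and our proof would need a bound on the probability of small displacements. At $p=1$ the Hessian degenerates, and the argument does not apply.

\end{document}
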